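# A short proof of the isoperimetric inequality for inner parallel curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietze, Kachmar and Lotoreichik proved that, among smooth simply connected planar domains of given perimeter, the disk maximizes the moment of inertia of almost every inner parallel curve. We give a short proof that uses neither curvature nor the structure theory of parallel curves. It applies to every rectifiable Jordan domain and every distance from the boundary, and it includes the case of equality.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be the interior of a rectifiable Jordan curve of length $L=2\pi R$. For $t\ge0$ put
$$
S_t=\{x\in\overline\Omega:\operatorname{dist}(x,\partial\Omega)=t\},\qquad 
I(S_t)=\inf_{c\in\mathbb C}\int_{S_t}|x-c|^2\,d\mathcal H^1(x).
$$
When $0<\mathcal H^1(S_t)<\infty$, the infimum is attained at the centroid of $S_t$. For a disk of perimeter $L$ we have $I(S_t)=2\pi(R-t)_+^3$.

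**Theorem 1.** *For every $t\ge 0$,*
$$I(S_t)\le 2\pi (R-t)_+^3 .$$
*For each $t\in[0,R)$, equality holds if and only if $\Omega$ is a disk.*

**Theorem 2.** *For every $t\in[0,R)$ there is a $1$-Lipschitz map $\sigma:\mathbb R\to\mathbb C$ of period $L-2\pi t$ whose image contains $S_t$. Thus $S_t$ lies on a closed curve of length at most $L-2\pi t$.*

### Previous results

The case $t=0$ of Theorem 1 is due to Hurwitz [6, pp. 396–397]. For smooth domains, Hartman [4] proved that, for almost every $t$ below the inradius, $S_t$ is a finite union of piecewise smooth curves of total length at most $L-2\pi t$. These two results do not imply Theorem 1, because $S_t$ may be disconnected.

Dietze, Kachmar and Lotoreichik [2, Theorems 1.1 and 1.2] proved Theorems 1 and 2 for smooth domains and almost every $t$, with a piecewise smooth covering curve. I know of no proof other than theirs, which I describe following the arXiv version.

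They use Hartman's structure theorem to list the arcs of $S_t$, and they join consecutive arcs by segments. The segments are controlled by the inequality
$$
|x-y|\le \operatorname{length}(\Gamma)-t\int_\Gamma\kappa\,ds, \tag{1}
$$
where $\kappa$ is the curvature and $\Gamma$ is a boundary arc whose ends touch inscribed disks of radius $t$ centred at $x$ and $y$.

Inequality (1) is the main difficulty. Its proof, due to M. Olšák, is in [2, Appendix A]. It develops winding numbers of an arc about its own endpoints and relates them to total curvature. It then extends $\Gamma$ by circular arcs, cuts it into three pieces, and constructs three auxiliary curves of total curvature zero. An alternative based on a regular homotopy theorem of Chillingworth [1] is sketched in [2, §2.3].

### What is new

The proof below makes three simplifications.

1. Total curvature is replaced by one continuous function: the direction in which an interior point sees a boundary point.
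2. The analogue of (1) is proved with a single cut, on the perpendicular bisector of $x$ and $y$. No endpoint winding numbers, turning-tangent theorem or regular homotopies are needed.
3. The resulting inequality is applied to all pairs of points of $S_t$ at once. It then says directly that $S_t$ is a $1$-Lipschitz image of a subset of a circle of length $L-2\pi t$. Hartman's structure theorem is not needed, and his length bound becomes a corollary.

As a result, the restrictions "smooth" and "almost every $t$" disappear.

The plan of covering $S_t$ and applying Wirtinger's inequality comes from [2], as does the statement (1). Cutting at a lowest crossing and estimating length in polar coordinates both occur in Olšák's argument. Choosing a continuous angle on a simply connected parameter space is the device of Hopf [5].

The complete proof is in Sections 2–4. Section 5, which is not needed for Theorems 1 and 2, recovers the piecewise smoothness asserted in [2].

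## 2. The angle function

We use the standard facts about a Jordan curve. Its interior $\Omega$ is simply connected. Its exterior is connected and unbounded, and has the curve as its boundary. With the counterclockwise orientation, its winding number is $1$ inside and $0$ outside.

Let $\gamma:\mathbb R\to\partial\Omega$ be the counterclockwise, $L$-periodic arclength parametrization. Since $\mathbb R\times\Omega$ is simply connected, there is a continuous function $\Phi:\mathbb R\times\Omega\to\mathbb R$ with
$$
\gamma(s)-x=|\gamma(s)-x|\,e^{i\Phi(s,x)} .
$$
The winding number gives $\Phi(s+L,x)=\Phi(s,x)+2\pi$. Writing $|\gamma'|=1$ in polar coordinates about $x$ gives
$$
|\gamma(s)-x|\;|\partial_s\Phi(s,x)|\le 1\quad\text{for almost every }s. \tag{2}
$$

We record one consequence.

**(D)** *If $\Omega$ contains an open disk of radius $r\ge R$, then $r=R$ and $\Omega$ is that disk.*

Indeed, if $x$ is the centre, then (2) gives
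$$2\pi\le\int_0^L\frac{ds}{|\gamma(s)-x|}\le \frac Lr\le2\pi,$$
so $|\gamma-x|\equiv r=R$.

In particular, $S_t$ has at most one point when $t\ge R$. This proves Theorem 1 for those $t$.

## 3. The key inequality

Fix $t>0$. Call $(a,x)$ a *contact* if $x\in S_t$ and $|\gamma(a)-x|=t$. Every point of $S_t$ belongs to some contact. For a contact, define
$$
\lambda(a,x)=a-t\,\Phi(a,x).
$$

**Proposition 3.** *Any two contacts $(a,x)$ and $(b,y)$ satisfy*
$$|x-y|\le|\lambda(b,y)-\lambda(a,x)|.$$

We will cut the arc $\gamma|_{[a,b]}$ in two. Lemma 4 bounds the length of each piece, and Lemma 5 says where to cut.

**Lemma 4.** *Let $(a,x)$ be a contact, let $m\in\mathbb R$, and put $r=|\gamma(m)-x|$. For every $\alpha\ge0$,*
$$
|m-a|\ \ge\ r|\sin\alpha|+t\,|\Phi(m,x)-\Phi(a,x)|-t\alpha .
$$

*Proof.* Put $\Delta=|\Phi(m,x)-\Phi(a,x)|$, and follow $\gamma$ from time $m$ to time $a$. This path has length $|m-a|$. After an isometry of the plane, $x=0$ and the path is $\rho e^{i\varphi}$, where $\rho\ge t$ and $\varphi$ runs continuously from $\alpha$ to $\alpha-\Delta$. The path starts at distance $r|\sin\alpha|$ from the real axis.

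If $\Delta\le\alpha$, it ends at distance $t|\sin(\alpha-\Delta)|\le t(\alpha-\Delta)$ from that axis. Its length is therefore at least $r|\sin\alpha|-t(\alpha-\Delta)$.

If $\Delta>\alpha$, then $\varphi=0$ at some moment. The length before that moment is at least $r|\sin\alpha|$. By (2), the length after it is at least $t(\Delta-\alpha)$. ∎

**Lemma 5.** *Let $(a,x)$ and $(b,y)$ be contacts with $a<b$. There is $m\in[a,b]$ such that*
$$
|\gamma(m)-x|=|\gamma(m)-y|\qquad\text{and}\qquad\Phi(m,x)\ge\Phi(m,y).
$$

*Proof.* The case $x=y$ is trivial. Otherwise, translate and rotate so that $x=-h$ and $y=h$ with $h>0$. Since $\gamma(a)$ is a nearest boundary point to $x$, and $\gamma(b)$ is a nearest boundary point to $y$,
$$
\operatorname{Re}\gamma(a)\le0\le\operatorname{Re}\gamma(b). \tag{3}
$$
Choose $m\in[a,b]$ so that $q=\gamma(m)$ is the lowest point of $\gamma([a,b])$ on the imaginary axis. Let $\Lambda$ be the open vertical ray below $q$.

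For a path $P$ and a point $z\notin P$, let $w(P,z)$ be the increment of $\arg(\zeta-z)$ as $\zeta$ runs along $P$. It is continuous in $z$ and tends to $0$ as $z\to\infty$. Fix a path $C$ from $x$ to $y$ inside $\Omega$. Then
$$w(C,q)=\Phi(m,y)-\Phi(m,x),$$
so it suffices to show that $w(C,q)\le0$.

If a path $P$ from $x$ to $y$ misses $\Lambda$, then
$$
w(P,i\eta)=-\pi-2\arctan(\eta/h)<0\qquad\text{for all } i\eta\in\Lambda. \tag{4}
$$
Indeed, the two sides of the equation agree modulo $2\pi$, are continuous on $\Lambda$, and tend to $0$ as $\eta\to-\infty$.

*Case 1: $b-a\ge L$.* The ray $\Lambda$ misses $\partial\Omega$, so it misses $\Omega$. Apply (4) to $C$ and let $i\eta\to q$.

*Case 2: $b-a<L$, and both inequalities in (3) are strict.* Define two paths $A$ and $B$ from $x$ to $y$. Both go straight from $x$ to $\gamma(a)$, then along $\partial\Omega$ to $\gamma(b)$, then straight to $y$. The path $A$ uses the arc $\gamma([a,b])$, and $B$ uses the complementary arc.

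The two straight segments miss the imaginary axis. Hence $A$ misses $\Lambda$, and $B$ misses $q$. For $z\in\Lambda$ close to $q$, the difference $w(A,z)-w(B,z)$ is $2\pi$ times the winding number of $\partial\Omega$ about $z$, so it is nonnegative. By (4),
$$w(B,z)\le w(A,z)<0.$$
Letting $z\to q$ gives $w(B,q)\le0$.

The loop formed by $B$ and the reverse of $C$ lies in $\overline\Omega$, so it has winding number zero about every exterior point. The point $q$ lies off this loop and is a limit of exterior points. Therefore $w(C,q)=w(B,q)\le0$.

*Case 3: $b-a<L$, with an equality in (3).* Move $x$ towards $\gamma(a)$ and $y$ towards $\gamma(b)$, each by a distance $\varepsilon\in(0,t)$. This gives contacts for the distance $t-\varepsilon$. The distinct points $\gamma(a)$ and $\gamma(b)$ are now the *unique* nearest boundary points of the respective centres. So Case 2 applies and yields some $m_\varepsilon\in[a,b]$. By continuity, any limit point of $m_\varepsilon$ as $\varepsilon\to0$ satisfies the conclusion of the lemma. ∎

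*Proof of Proposition 3.* If $a=b$, then
$$|x-y|=t\,|e^{i\Phi(a,x)}-e^{i\Phi(a,y)}|\le t\,|\Phi(a,x)-\Phi(a,y)|,$$
as required.

Otherwise we may assume $a<b$. Take $m$ from Lemma 5, and put
$$
r=|\gamma(m)-x|=|\gamma(m)-y|,\qquad 2\alpha=\Phi(m,x)-\Phi(m,y)\ge0 .
$$
Then $|x-y|=r\,|e^{i\Phi(m,x)}-e^{i\Phi(m,y)}|=2r|\sin\alpha|$. Lemma 4, applied to each of the two contacts, gives
$$
\begin{aligned}
m-a&\ \ge\ \tfrac12|x-y|+t\big(\Phi(m,x)-\Phi(a,x)\big)-t\alpha,\\
b-m&\ \ge\ \tfrac12|x-y|+t\big(\Phi(b,y)-\Phi(m,y)\big)-t\alpha .
\end{aligned}
$$
When we add these, the terms containing $m$ and $\alpha$ cancel:
$$
b-a\ \ge\ |x-y|+t\big(\Phi(b,y)-\Phi(a,x)\big).
$$
This says that $|x-y|\le\lambda(b,y)-\lambda(a,x)$. ∎

## 4. Proofs of the theorems

Let $0\le t<R$, and put $\ell=L-2\pi t=2\pi(R-t)$. We may assume $S_t\neq\varnothing$.

*Proof of Theorem 2.* For $t=0$, take $\sigma=\gamma$. For $t>0$, let $E\subset\mathbb R$ be the set of values of $\lambda$ on contacts, and define
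$$
\sigma\big(\lambda(a,x)\big)=x .
$$
By Proposition 3, $\sigma$ is well defined and $1$-Lipschitz on $E$, and $\sigma(E)=S_t$. Since $\lambda(a+L,x)=\lambda(a,x)+\ell$, both $E$ and $\sigma$ are $\ell$-periodic.

Extend $\sigma$ continuously to $\overline E$, and then affinely across each complementary interval. The extension is still $1$-Lipschitz and $\ell$-periodic. ∎

We use Wirtinger's inequality [3, §7.7] in the following form. If $f:\mathbb R\to\mathbb C$ is Lipschitz and $\ell$-periodic with mean zero, then
$$\int_0^\ell|f|^2\le\Big(\frac{\ell}{2\pi}\Big)^2\int_0^\ell|f'|^2 .$$
Equality holds only if $f(\tau)=u\cos(2\pi\tau/\ell)+v\sin(2\pi\tau/\ell)$ for some $u,v\in\mathbb C$.

*Proof of Theorem 1.* The case $t\ge R$ was settled in Section 2. For $t<R$, let $c$ be the mean of $\sigma$ over a period. A $1$-Lipschitz map does not increase $\mathcal H^1$, so
$$
I(S_t)\le\int_{S_t}|x-c|^2\,d\mathcal H^1
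\le\int_0^\ell|\sigma-c|^2
\le(R-t)^2\int_0^\ell|\sigma'|^2
\le2\pi(R-t)^3 . \tag{5}
$$

A disk gives equality. Conversely, suppose that equality holds throughout (5). Then $\sigma-c$ is extremal in Wirtinger's inequality, and $|\sigma'|\equiv1$. This forces $u\perp v$ and $|u|=|v|=R-t$, so $\sigma$ parametrizes the circle $K$ of radius $R-t$ about $c$.

Equality in the second step of (5) shows that the closed set $S_t\subset K$ has full length in $K$. Hence $S_t=K$. If $t=0$, this says that $\Omega$ is a disk.

If $t>0$, then $\Omega$ contains the open $t$-neighbourhood of $K$. Being simply connected, it also contains the inside of $K$. So $\Omega$ contains an open disk of radius $R$, and by (D) it is that disk. ∎

## 5. Complement: piecewise smoothness

For completeness, we check that if $\partial\Omega$ is smooth, then the curve $\sigma$ constructed above is piecewise smooth for almost every $t$. This recovers the full statement of [2, Theorem 1.2].

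Let $n=i\gamma'$ be the inward normal and put $\beta=\gamma+tn$, so that $\beta'=(1-t\kappa)\gamma'$. Modulo $L$, the contacts are the pairs $(s,\beta(s))$ with $s$ in the compact set $G=\beta^{-1}(S_t)\subset\mathbb R/L\mathbb Z$. By Sard's theorem, almost every $t>0$ has the following two properties:

- $1/t$ is not a critical value of $\kappa$;
- $4t^2$ is not a critical value of $(s,s')\mapsto|\gamma(s)-\gamma(s')|^2$.

Fix such a $t$. For $s\in G$, the function $f_s=|\gamma(\cdot)-\beta(s)|^2$ has a minimum at $s$. Its second and third derivatives there are $2(1-t\kappa(s))$ and $-2t\kappa'(s)$. If the second derivative vanished, so would the third, contradicting the first property. Hence $t\kappa<1$ on $G$, and $\beta$ is injective near each point of $G$.

Consider the pairs $s\ne s'$ in $G$ with $\beta(s)=\beta(s')$. By local injectivity they form a compact set. For such a pair, $n(s)\ne n(s')$ because $\gamma(s)\neq\gamma(s')$, and $n(s)\ne-n(s')$ by the second property. So the two branches of $\beta$ cross transversally, and the pair is isolated. There are therefore finitely many such pairs.

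If $s\in G$ belongs to no such pair, then $s$ is the unique minimum point of $f_s$, and it is nondegenerate. For $\tilde s$ near $s$, the minimum of $f_{\tilde s}$ is then attained in a small interval about $s$. On that interval $f_{\tilde s}$ is strictly convex and has the critical point $\tilde s$. Hence $\tilde s\in G$.

Thus $G$ has finite boundary, so it is a finite union of closed arcs and points. On each arc, $\Phi(s,\beta(s))$ is a continuous argument of $-n(s)$. Hence $\lambda(s,\beta(s))$ has derivative $1-t\kappa>0$, and $\sigma$ is the arclength parametrization of $\beta$ there. On the finitely many remaining intervals of a period, $\sigma$ is affine. ∎
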